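\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ig}{\mathcal{I}_g}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\adj}{adj}

\begin{document}
\title{Exponential Torsion Growth in all cyclic towers of random 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
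We show that, outside an event of exponentially small probability, every epimorphism from the fundamental group of a random $3$-manifold onto $\Z$ defines a tower of cyclic covers with exponential torsion growth. This holds in every genus $g\geq2$, without moment assumptions, and for lazy Dunfield--Thurston manifolds conditioned to have positive first Betti number. For finitely supported walks on the Torelli group we find the asymptotic growth rates of all these towers simultaneously.
\end{abstract}
\maketitle

\section{Introduction}

An epimorphism $\sigma$ from the fundamental group of a closed $3$-manifold $N$ onto $\Z$ determines a cyclic cover $N_{\sigma,q}$ of every degree $q$. These covers form a tower when $q$ runs through a divisibility chain. We are interested in the growth rate
\[ h(N,\sigma)=\lim_{q\to\infty}\frac{\log|H_1(N_{\sigma,q};\Z)_{\rm tor}|}{q}. \]
For congruence towers of arithmetic manifolds, the analogous rate is the subject of a conjecture of Bergeron and Venkatesh \cite{BV}. For cyclic covers there is a formula. If the Alexander polynomial $\Delta$ of the infinite cyclic cover is non-zero, then the limit exists and equals the Mahler measure:
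\begin{equation}\label{eq:growth}
h(N,\sigma)=m(\Delta)=\int_0^1\log|\Delta(e^{2\pi i\theta})|\,d\theta .
\end{equation}
See \cite{SW} for knots and \cite[Theorem 3.1]{Ra} for the general case.

Let $V$ be a handlebody of genus $g\geq2$ with boundary $S$. For $\varphi\in\Mod(S)$ put $N_\varphi=V\cup_\varphi V$. Dunfield and Thurston \cite{DT} proposed to study $N_{\varphi_n}$, where $\varphi_n=\psi_1\cdots\psi_n$ is a random walk whose steps are independent with law $\mu$. If the walk runs on all of $\Mod(S)$, this manifold is typically a rational homology sphere and has no infinite cyclic cover.

Baik, Bauer, Gekhtman, Hamenst\"adt, Hensel, Kastenholz, Petri and Valenzuela \cite{BBG} therefore took $g\geq3$ and a finitely supported walk on the Torelli group $\Ig$, or on a homology stabiliser. Their main theorem says that, for a class $\sigma$ fixed in advance, $h(N_{\varphi_n},\sigma)>0$ with probability tending to one. It estimates neither the growth rate nor the speed of convergence.

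\smallskip
We work in a model which contains theirs, and which also allows the Betti number to be made positive by conditioning. Throughout, $\mu$ is a probability measure on $\Mod(S)$ such that the semigroup generated by its support is a group containing $\Ig$. The support may be infinite, and no moment is assumed. For $E\subset\Sp(2g,\Z)$, let $\PP_n^E$ be the law of the first $n$ steps conditioned on $(\varphi_n)_*\in E$. We only consider those $n$ for which this event has positive probability. Call $(\mu,E)$ \emph{admissible} if
\begin{itemize}
\item $E$ is a subgroup, or
\item $E$ is arbitrary and $\mu(\Ig)\geq1/2$.
\end{itemize}
The first case includes unconditioned walks, and walks conditioned on $b_1(N_{\varphi_n})=g$. The second includes the lazy simple random walk on $\Mod(S)$ conditioned on $b_1(N_{\varphi_n})>0$, or on the isomorphism type of $H_1(N_{\varphi_n};\Z)$.

\begin{thm}\label{thm:all}
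Let $g\geq2$ and let $(\mu,E)$ be admissible. There are $c,C>0$ such that, with $\PP_n^E$-probability at least $1-Ce^{-cn}$, the rate $h(N_{\varphi_n},\sigma)$ exists and is positive for \emph{every} epimorphism $\sigma:\pi_1(N_{\varphi_n})\to\Z$.

For an arbitrary pair $(\mu,E)$, the same holds with probability at least $1-Cn^{-1/2}$ for all $n$ outside a set of density zero.
\end{thm}

Exponential decay is optimal. Indeed, along an arithmetic progression of times the walk sits at the identity with probability at least $e^{-Cn}$, and the covers of $N_{\rm id}$ have no torsion.

The next result shows that the rate is not only positive but large. Note that $H_1(N_\varphi;\Z)$, as a quotient of $H_1(S;\Z)$, is determined by $\varphi_*$.

\begin{thm}\label{thm:linear}
Let $g\geq2$, let $(\mu,E)$ be admissible and let $p$ be a prime. Suppose that for $\varphi_*\in E$ an epimorphism $\sigma:H_1(N_\varphi;\Z)\to\Z$ has been chosen, depending only on $\varphi_*$. There are $c,C>0$ such that, with $\PP_n^E$-probability at least $1-Ce^{-cn}$, the Alexander polynomial of $(N_{\varphi_n},\sigma)$ is non-zero and its leading coefficient is divisible by $p^{\lceil cn\rceil}$. In particular,
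\[ h(N_{\varphi_n},\sigma)\geq cn\log p. \]
\end{thm}

If we condition on $b_1=1$, then $\sigma$ is unique up to sign. The theorem then also shows that the manifold fibres over the circle only with exponentially small probability; compare \cite{DTd} for tunnel number one manifolds.

In the Torelli model of \cite{BBG} we can determine the rates. Let $\T=\mathrm{Hom}(H_1(V;\Z),S^1)$. This is the character group of $H_1(N_\varphi;\Z)$ for every $\varphi\in\Ig$.

\begin{thm}\label{thm:sharp}
Let $g\geq3$ and suppose that the support of $\mu$ is finite and generates $\Ig$ as a semigroup. There is a bounded continuous function $\lambda:\T\setminus\{1\}\to(0,\infty)$ with the following property. For every $\eta>0$ there are $c,C>0$ such that, with probability at least $1-Ce^{-cn}$,
\begin{enumerate}[a)]
\item every epimorphism $\sigma:\pi_1(N_{\varphi_n})\to\Z$ satisfies
\[ \left|\frac{h(N_{\varphi_n},\sigma)}{n}-\int_0^1\lambda(e^{2\pi i\theta\sigma})\,d\theta\right|\leq\eta, \]
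\item every finite Abelian cover of $N_{\varphi_n}$ has first Betti number $g$.
\end{enumerate}
The integrals in a) are bounded away from zero uniformly in $\sigma$.
\end{thm}

Thus $h(N_{\varphi_n},\sigma)/n$ converges almost surely, uniformly in $\sigma$, and the linear order in Theorem~\ref{thm:linear} cannot be improved. Part b) removes the bound on the degree from the second theorem of \cite{BBG}.

Two stronger statements are not proved here. First, a linear lower bound for all $\sigma$ at once is obtained only in the setting of Theorem~\ref{thm:sharp}. Second, we give no lower bound for the torsion which is uniform over all finite Abelian covers. Our approach to such a bound would need subexponential lower bounds for sums of roots of unity, which are open \cite{Ch}.

\smallskip
As in \cite{BBG}, we regard the Alexander polynomial as a matrix coefficient of the action on twisted homology (Section~\ref{sec:covers}). The argument of \cite{BBG} uses that this polynomial has degree $O(n)$, and no such bound is available in our setting. For Theorem~\ref{thm:all} we use instead an obstruction at fifth roots of unity. It does not involve the degree, and it depends only on $\sigma$ modulo $5$ (Section~\ref{sec:mahler}). For Theorem~\ref{thm:linear} we run the walk over the field $\Q(t)$ with the degree valuation. Section~\ref{sec:rep} constructs a finite set of Torelli elements which has good contraction properties for all $\sigma$, and Section~\ref{sec:walks} shows that the conditioned walk uses this set a linear number of times. The proofs are completed in Section~\ref{sec:finishing}.

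Several ideas are borrowed. Density results for the representations of Section~\ref{sec:rep} were proved by Looijenga \cite{Lo} and Ghazouani \cite{Gh}; we give direct proofs of the versions we need. Finite families of contracting maps in general position go back to \cite{AMS}. Splitting such a family off the step distribution to avoid moment assumptions follows Gou\"ezel \cite{Go} and P\'eneau \cite{Pe}, although we use a union bound in place of their pivoting. Becker and Breuillard \cite{BB} prove far more general bounds for the probability that a random product lies on a subvariety. Lyapunov exponents were applied to Alexander polynomials of random braids by Dunfield and Tiozzo \cite{DTi}.

\section{Covers of Surfaces and Alexander polynomials}\label{sec:covers}

In this section we express Alexander polynomials as matrix coefficients. We put $d=g-1$. The letters $c,C$ denote positive constants which may change from line to line and never depend on $n$ or $\sigma$. An element of an exterior power is \emph{pure} if it is a product of vectors.

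Let $L=\ker(H_1(S;\Z)\to H_1(V;\Z))$. Then $H_1(N_\varphi;\Z)=H_1(S;\Z)/(L+\varphi_*L)$, so we regard characters of this group as characters of $H_1(S;\Z)$.

\subsection{Twisted homology}
Let $K$ be a field of characteristic zero and $\chi:H_1(S;\Z)\to K^*$ a non-trivial character. Let $\widetilde S$ be the universal Abelian cover of $S$, and let $H_\chi$ be the first homology of $C_*(\widetilde S)\otimes_\chi K$. The other homology groups vanish, so $\dim H_\chi=2d$. A lift of $\varphi\in\Mod(S)$ to $\widetilde S$ induces an isomorphism
\[ \rho_\chi(\varphi):H_{\chi\circ\varphi_*}\to H_\chi . \]
Changing the lift multiplies this map by a value of $\chi$. None of the events we study is affected by such a factor.

\subsection{Infinite cyclic covers}
Put $\Lambda=\Z[t^{\pm1}]$. For an epimorphism $\sigma:H_1(S;\Z)\to\Z$, let $S_\sigma$ be the corresponding cover. By \cite[Lemma 3.1]{BBG}, $H_1(S_\sigma;\Z)\cong\Lambda^{2d}\oplus\Lambda/(t-1)$. Let $F_\sigma\cong\Lambda^{2d}$ be the quotient by the torsion submodule. Extending scalars to $\Q(t)$ gives $H_{t^\sigma}$, and specialising $t$ to $z\in\C\setminus\{0,1\}$ gives $H_{z^\sigma}$.

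If $\sigma$ factors through $H_1(N_\varphi;\Z)$, the Alexander polynomial $\Delta_{\varphi,\sigma}$ is the order of the $\Lambda$-module $H_1((N_\varphi)_\sigma;\Z)$. It is defined up to $\pm t^k$.

\begin{proposition}\label{prop:alex}
Let $\sigma:H_1(N_\varphi;\Z)\to\Z$ be onto, and put $\sigma'=\sigma\circ\varphi_*$.
\begin{enumerate}[a)]
\item There are pure elements $e\in\wedge^dF_{\sigma'}$ and $f\in\wedge^dF_\sigma^*$, depending only on $\sigma'$ and $\sigma$ and non-zero in every specialisation, such that
\[ \Delta_{\varphi,\sigma}=f\big(\wedge^d\rho_{t^\sigma}(\varphi)\,e\big). \]
\item For a root of unity $\zeta$, the ideal $\Delta_{\varphi,\sigma}(\zeta)\,\Z[\zeta]$ depends only on $N_\varphi$ and the character $\zeta^\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both $\sigma$ and $\sigma'$ vanish on $L$. Applying \cite[Lemma 3.1]{BBG} with a cut system adapted to $\sigma$, we see that $F_\sigma\to H_1(V_\sigma;\Z)\cong\Lambda^d$ is the projection onto half of a basis. The same holds for $\sigma'$. By Mayer--Vietoris, $H_1((N_\varphi)_\sigma;\Z)$ is the cokernel of the composition
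\[ \Lambda^d\cong\ker\big(F_{\sigma'}\to H_1(V_{\sigma'};\Z)\big)\xrightarrow{\ \rho_{t^\sigma}(\varphi)\ }F_\sigma\to\Lambda^d. \]
Taking the determinant gives a).

For a base point $*$ we have $H_1(N_\varphi,*;\Lambda)\cong H_1((N_\varphi)_\sigma;\Z)\oplus\Lambda$, so the first Fitting ideal of this module is generated by $\Delta_{\varphi,\sigma}$. In a cell structure with one vertex, the module is the cokernel of the second boundary map. Cokernels and Fitting ideals commute with the base change $t\mapsto\zeta$, which gives b).
\end{proof}

\subsection{Torelli gluings}
Remove a disc from $S$. Choose free generators $\alpha_i,\beta_i$ of the fundamental group of the complement such that the $\alpha_i$ are meridians and the boundary is $\prod[\alpha_i,\beta_i]$. Use $t_i=\chi(\beta_i)$ as coordinates on $\T$, and put $R=\Z[t_1^{\pm1},\dots,t_g^{\pm1}]$ and $v=(t_1-1,\dots,t_g-1)^T$. For $\chi\in\T\setminus\{1\}$ the cellular chain complex gives
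\[ H_\chi=(\C^g/\C v)\oplus\{y\in\C^g: v^Ty=0\}. \]
We equip $H_\chi$ and its exterior powers with the Hermitian norms induced from $\C^{2g}$. They vary continuously with $\chi$.

A representative of $\varphi\in\Ig$ which fixes the disc acts on the $1$-chains $R^{2g}$ by an invertible matrix, its Magnus matrix. This matrix induces $\rho_\chi(\varphi)$. Hence $|\det\rho_\chi(\varphi)|=1$, and $\|\rho_\chi(\varphi)^{\pm1}\|$ is bounded on $\T\setminus\{1\}$.

\begin{lemma}\label{lem:multi}
For $\varphi\in\Ig$ there is $P_\varphi\in R$ with the following properties.
\begin{enumerate}[a)]
\item $\Delta_{\varphi,\sigma}=(t-1)^2P_\varphi(t^\sigma)$ for every epimorphism $\sigma$.
\item For $\chi\in\T\setminus\{1\}$, we have $H_1(N_\varphi;\C_\chi)\neq0$ if and only if $P_\varphi(\chi)=0$.
\item For $\chi\in\T\setminus\{1\}$ there are pure unit elements $e,f$, independent of $\varphi$, with $|f(\wedge^d\rho_\chi(\varphi)e)|=\|v\|^2|P_\varphi(\chi)|$.
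\item If $\varphi$ is a product of $n$ elements of a fixed finite set, then the exponents of $P_\varphi$ lie in $[-Cn,Cn]^g$, and the absolute values of its coefficients sum to at most $e^{Cn}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be the block of the Magnus matrix which maps the span of the $\alpha_i$ to the span of the $\beta_i$. It presents $H_1(N_\varphi,*;R)$. Since $\varphi$ induces a chain map, $Bv=0$ and $v^TB=0$. Therefore $\adj B=P_\varphi vv^T$ for a rational function $P_\varphi$. It lies in $R$ because $(t_1-1)^2$ and $(t_2-1)^2$ are coprime.

At $t^\sigma$, the entries of $v$ generate the ideal $(t-1)$ and those of $\adj B$ generate the first Fitting ideal. This gives a). At $\chi$, the block $B$ induces a map $\C^g/\C v\to\{v^Ty=0\}$ with cokernel $H_1(N_\varphi;\C_\chi)$. The modulus of its determinant is the product of the $d$ largest singular values of $B$, which is $\|\adj B\|$. This gives b) and c). Finally, the bounds in d) hold for the minors of a product of $n$ Magnus matrices, and they survive division by $(t_1-1)^2$.
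\end{proof}

\section{The Torelli representation for a character}\label{sec:rep}

Fix an integer $k_0\geq1$, and let $\cG<\Ig$ be generated by the $k_0$-th powers of all Dehn twists about separating curves. The goal of this section is Proposition~\ref{prop:schottky}, which provides contracting elements of $\cG$ uniformly in the character.

\subsection{Separating twists}
Let $\chi$ be a non-trivial character with values in a field of characteristic zero. A lift $\tilde\gamma\subset\widetilde S$ of an oriented separating curve defines a class $\gamma\in H_\chi$ and a functional
\[ \gamma^*(x)=\sum_{h\in H_1(S;\Z)}(x\cdot h\tilde\gamma)\,\chi(h). \]
We lift the twist $\tau_\gamma$ to the simultaneous twist about all lifts of the curve. With the appropriate sign convention,
\begin{equation}\label{eq:twist}
\rho_\chi(\tau_\gamma)=1+\gamma\otimes\gamma^*,\qquad\gamma^*(\gamma)=0;
\end{equation}
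compare \cite{CP}. These maps have determinant one for every $\chi$, which is false for a non-trivial deck transformation. So these lifts define an honest representation $\rho_\chi$ of $\cG$. The Zariski closure of its image is generated by one-parameter unipotent groups, and is therefore connected.

Choose a geometric symplectic basis $a_i,b_i$ of $S$, unrelated to $V$, such that $z_i=\chi(a_i)\neq1$ for all $i$. To find one, start with $z_g\neq1$ and add $a_g$ to the other classes $a_i$ where necessary. Let $T_i$ be disjoint one-holed tori containing $a_i\cup b_i$, and put $\gamma_i=\partial T_i$. We lift the $\gamma_i$ to the boundary of one lift of the planar surface $S\setminus\bigcup T_i$. Then $\sum\gamma_i=0$ and $\sum\gamma_i^*=0$.

For $i\leq d$, take a band sum of $a_i$ and $a_g$ which meets $\gamma_i$ and $\gamma_g$ twice each and misses the other $\gamma_j$. Let $\delta_i$ be the image of $\gamma_i$ under the twist about this curve.

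\begin{lemma}\label{lem:basis}
The classes $\gamma_1,\dots,\gamma_d,\delta_1,\dots,\delta_d$ form a basis of $H_\chi$, the representation $\rho_\chi$ of $\cG$ is irreducible, and
\begin{equation}\label{eq:trace}
\gamma_i^*(\delta_i)\,\delta_i^*(\gamma_i)=-(1-z_i)(1-z_i^{-1})(1-z_g)(1-z_g^{-1}).
\end{equation}
\end{lemma}

\begin{proof}
The curve $\delta_i$ crosses $\gamma_i$ four times, with alternating signs. The arcs between the crossings have holonomies $z,z',z^{-1},z'^{-1}$, where $z=z_i^{\pm1}$ and $z'=z_g^{\pm1}$. Up to a sign and a value of $\chi$ we obtain
\[ \gamma_i^*(\delta_i)=1-z+zz'-z'=(1-z)(1-z'). \]
Exchanging the two curves changes the sign and inverts $\chi$. This proves \eqref{eq:trace}.

Disjoint curves pair to zero. The pairing matrix of our $2d$ curves thus has a zero block on the diagonal and invertible diagonal matrices as its two off-diagonal blocks. Hence the classes form a basis, and their functionals form a basis of the dual.

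By \eqref{eq:twist}, an invariant subspace on which $\gamma^*$ is non-zero contains $\gamma$. So a non-zero invariant subspace contains a basis curve. Each $\delta_i$ pairs non-trivially with $\gamma_i$ and with $\gamma_g=-\sum_{j\leq d}\gamma_j$, in both orders. The subspace therefore contains all basis curves.
\end{proof}

\begin{lemma}\label{lem:transverse}
For any $d$-dimensional subspaces $U,U'\subset H_\chi$ there is $h\in\cG$ with $U\cap hU'=0$.
\end{lemma}

\begin{proof}
Replace $U'$ by a translate for which $I=U\cap U'$ has minimal dimension, and suppose $I\neq0$. Then $U+U'\neq H_\chi$. By irreducibility, the conditions $h\gamma_1\notin U+U'$ and $(\gamma_1^*\circ h^{-1})|_I\neq0$ define non-empty open subsets of the Zariski closure of $\rho_\chi(\cG)$. By connectedness some $h\in\cG$ satisfies both.

Put $\gamma=h\gamma_1$ and $A=1+k_0\gamma\otimes\gamma^*\in\rho_\chi(\cG)$. If $x\in U'$ and $Ax\in U$, then $\gamma^*(x)\gamma\in U+U'$, so $\gamma^*(x)=0$. Hence $U\cap AU'=I\cap\ker\gamma^*$, which contradicts minimality.
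\end{proof}

For $i,j\leq d$ put $E_{ij}=\gamma_i\otimes\gamma_j^*$. All products of these maps vanish. Let $i\neq j$, and let $z$ be either $1$ or the value of $\chi$ on a primitive class of $H_1(T_g;\Z)$. Such a class is represented by a properly embedded arc in $T_g$. So $T_i$ and $T_j$ can be joined by an embedded arc of holonomy $z$. A regular neighbourhood of the union of the arc and the two tori is bounded by a separating curve. Its class is $\gamma_i+z\gamma_j$ and its functional is $\gamma_i^*+z^{-1}\gamma_j^*$. Its twist therefore acts by
\begin{equation}\label{eq:band}
1+E_{ii}+E_{jj}+z^{-1}E_{ij}+zE_{ji}.
\end{equation}

\subsection{Contraction and denseness}

\begin{lemma}\label{lem:rankone}
Suppose that either $K=\C$, or $K$ is complete for an absolute value which is trivial on $\Q$ and $|\chi|\not\equiv1$. Then there are $h_k\in\cG$ and $c_k\in K$ with $|c_k|\to\infty$ such that
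\[ c_k^{-1}\wedge^d\rho_\chi(h_k)\to x\otimes y, \]
where $x\in\wedge^dH_\chi$ and $y\in\wedge^dH_\chi^*$ are pure and non-zero.
\end{lemma}

\begin{proof}
If $Q$ has rank $d$, then $s^{-d}\wedge^d(1+sQ)\to\wedge^dQ$ as $|s|\to\infty$, and the limit has the required form. Over $\C$ we can thus take $h_k=(\tau_{\gamma_1}\cdots\tau_{\gamma_d})^{k_0k}$.

In the second case, choose the symplectic basis such that $|z_i|\neq1$ for all $i$. Suppose first that $d\geq2$. Multiplying the $k_0$-th powers of the elements \eqref{eq:band} for $z$ and $z^{-1}$ and all $i<j$, and correcting by powers of the $\tau_{\gamma_i}^{k_0}$, we find that $\rho_\chi(\cG)$ contains
\[ 1+k_0(z+z^{-1})Q,\qquad Q=\sum_{i\neq j}E_{ij}. \]
The map $Q$ has rank $d$, and $|z+z^{-1}|\to\infty$ for $z=\chi(ka_g+b_g)$.

If $d=1$, then \eqref{eq:trace} shows that the trace of $\rho_\chi(\tau_{\gamma_1}^{k_0}\tau_{\delta_1}^{k_0})$ has absolute value greater than one. Its eigenvalues therefore lie in $K$ and have the form $s^{\pm1}$ with $|s|>1$. We take the powers of this element and $c_k=s^k$.
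\end{proof}

\begin{lemma}\label{lem:five}
If $\chi$ is a complex character of order five, then $(\rho_\chi,\rho_{\chi^2})(\cG)$ is Zariski dense in $\SL(H_\chi)\times\SL(H_{\chi^2})$.
\end{lemma}

\begin{proof}
Adding multiples of $a_g$ to the other $a_i$, we may assume that all $z_i$ equal one primitive fifth root of unity $\zeta$. Let $\mathfrak g$ be the Lie algebra of the Zariski closure. For each separating curve it contains the pair formed by the two maps $\gamma\otimes\gamma^*$.

Using \eqref{eq:band} with $z=1$ and $z=\zeta$, we see that the first projection of $\mathfrak g$ contains every $E_{ij}$. It thus contains $\mathrm{Hom}(H_\chi/U,U)$, where $U$ is the span of the $\gamma_i$. By Lemma~\ref{lem:transverse} the same is true for some complement of $U$. These two spaces generate $\mathfrak{sl}(H_\chi)$. So $\mathfrak g$ surjects onto the first factor, and likewise onto the second.

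If $\mathfrak g$ were proper, it would be the graph of an isomorphism by Goursat's lemma. An isomorphism preserves the Killing form and hence the trace form. By \eqref{eq:trace} this would give $|1-\zeta|^4=|1-\zeta^2|^4$, which is false.
\end{proof}

\subsection{Schottky tuples}
Put $\kappa=2^{-40}$. Let $W$ be a finite-dimensional normed space over a valued field, in which certain vectors and covectors have been designated as \emph{test} vectors and covectors.

\begin{definition}
A tuple $(\xi_1,\dots,\xi_J)$ of automorphisms of $W$ is \emph{Schottky} if there are $\eps\in(0,1)$, scalars $c_j$, unit vectors $x_j$ and unit covectors $y_j$ such that:
\begin{enumerate}
\item[(S1)] $\max\{1,\|\xi_j-c_j\,x_j\otimes y_j\|\}\leq\eps^2|c_j|/2$ for all $j$.
\item[(S2)] Each test covector $u$ satisfies $|u(x_j)|\geq\eps\|u\|$ for all but at most $\kappa J$ indices. Each test vector $w$ satisfies $|y_j(w)|\geq\eps\|w\|$ for all but at most $\kappa J$ indices.
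\end{enumerate}
\end{definition}

We use this notion in three settings, one for each theorem.
\begin{enumerate}
\item[(A)] The character $\chi$ is complex of order five, and $W=\wedge^dH_\chi\otimes\wedge^dH_{\chi^2}$ carries a Hermitian norm. All vectors and covectors are test elements.
\item[(B)] The field is $\Q(t)$ with $|P|=e^{\deg P}$, and $\chi=t^\sigma$ for an arbitrary epimorphism $\sigma:H_1(S;\Z)\to\Z$. The space is $W=\wedge^dH_\chi$, and the test elements are the pure ones. The norm is the maximum norm in the basis induced by a basis of $H_\chi$, which we may choose depending on $\sigma$.
\item[(C)] The character lies in a fixed compact subset of $\T\setminus\{1\}$. The space is $W=\wedge^dH_\chi$ with the norm of Section~\ref{sec:covers}, and the test elements are the pure ones.
\end{enumerate}

\begin{proposition}\label{prop:schottky}
In each setting there is a finite set $\Xi\subset\cG$ such that, for every $\chi$, some tuple with entries in $\Xi$ acts on $W$ as a Schottky tuple.
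\end{proposition}

\begin{proof}
Consider first a single character, either in setting (A), or as in Lemma~\ref{lem:rankone} with pure test elements. There are $h_k\in\cG$ and $|c_k|\to\infty$ with $c_k^{-1}h_k\to x\otimes y$ on $W$. (In setting (A), the same multitwists work for both factors.) No non-zero test covector vanishes on the orbit of $x$, and no non-zero test vector is killed by the orbit of $y$. This follows from Lemma~\ref{lem:five} in setting (A), and from Lemma~\ref{lem:transverse} otherwise.

Put $D=\dim W$ and $J=D/\kappa$, and let $W'$ be the span of the orbit of $x$. Since the Zariski closure is connected, the orbit is not contained in finitely many proper subspaces of $W'$. We can therefore choose $x_j=g_jx$ for $j\leq J$ inductively, such that any $\dim W'$ of them span $W'$. We choose $y_j=y\circ g_j'$ in the same way. Then:
\begin{itemize}
\item[$(*)$] A non-zero test covector kills fewer than $D$ of the $x_j$, and a non-zero test vector is killed by fewer than $D$ of the $y_j$.
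\end{itemize}
Rescale the $x_j,y_j$ to have norm one. For any given $\eps$, the tuple $(g_jh_kg_j')_j$ satisfies (S1) with strict inequality once $k$ is large.

Over $\C$, compactness turns $(*)$ into (S2). This settles (A), where there are finitely many characters. In setting (C), a local unitary trivialisation of the spaces $H_\chi$ shows that the tuple remains Schottky for nearby characters. Finitely many neighbourhoods cover the compact set.

Suppose the claim fails in setting (B). Exhaust $\cG$ by finite sets $\Xi_1\subset\Xi_2\subset\cdots$, and choose $\sigma_\nu$ for which $\Xi_\nu$ fails. Let $s_\nu\geq1$ be the maximum of $|\sigma_\nu|$ on a fixed basis of $H_1(S;\Z)$, and put $|\cdot|_\nu=|\cdot|^{1/s_\nu}$. Fix a non-principal ultrafilter; limits and the words ``almost all'' refer to it. Let $K$ be the ring of sequences $(P_\nu)$ in $\Q(t)$ with $|P_\nu|_\nu$ bounded, modulo those with $\lim|P_\nu|_\nu=0$. This is a complete valued field, and its absolute value is trivial on $\Q$. The sequence $t^{\sigma_\nu}$ defines a character $\chi$ with values in $K^*$, and $|\chi|\not\equiv1$ by the choice of $s_\nu$. So the first two paragraphs apply to $\chi$.

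Take the curves of Lemma~\ref{lem:basis} for $\chi$. They also give a basis of $H_{t^{\sigma_\nu}}$ for almost all $\nu$. We use the maximum norms associated with these bases. By \eqref{eq:twist}, the matrix entries of a given separating twist are fixed Laurent polynomials in the character, divided by the determinant of the pairing matrix. This determinant is non-zero in $K$. Hence, for each $h\in\cG$, the sequence of matrices $\rho_{t^{\sigma_\nu}}(h)$ represents $\rho_\chi(h)$.

After rescaling, we represent $x_j,y_j$ by sequences of unit elements $x_j^\nu,y_j^\nu$. Let $\eps_\nu$ be the supremum of the constants for which these satisfy (S2). If $\lim\eps_\nu=0$, then there are pure unit covectors $u_\nu$ with $\lim|u_\nu(x_j^\nu)|_\nu=0$ for at least $D$ indices $j$, or there are vectors with the analogous property. The limit has norm one and satisfies the Pl\"ucker relations, which contradicts $(*)$.

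So we can fix $0<\eps<\lim\eps_\nu$, and then a tuple which satisfies (S1) strictly over $K$. For almost all $\nu$ this tuple is Schottky with respect to $|\cdot|_\nu$. Raising all inequalities to the power $s_\nu$ shows that it is Schottky with respect to $|\cdot|$, with constant $\eps^{s_\nu}$. Its entries lie in $\Xi_\nu$ for large $\nu$, a contradiction.
\end{proof}

\section{Random walks}\label{sec:walks}

In this section we estimate products in which independent Schottky elements alternate with arbitrary maps. We then show that the conditioned walk is a mixture of such products.

\subsection{Matrix coefficients}
Let $W_1,\dots,W_M$ be spaces as above, over one valued field, and let $G_i:W_{i+1}\to W_i$ be fixed isomorphisms. Let $s_1,\dots,s_M$ be independent, where $s_i$ is a uniformly chosen entry of a Schottky tuple on $W_i$ with constant $\eps_i$. We now write $c_i,x_i,y_i$ for the data belonging to $s_i$. All maps are assumed to preserve test elements. We call
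\[ X=s_1G_1s_2\cdots G_{M-1}s_M \]
a \emph{Schottky product} of length $M$.

Fix non-zero test elements $u\in W_1^*$ and $w\in W_M$. Write $uXw=u_is_iw_i$, where $u_i$ and $w_i$ collect the factors to the left and to the right of $s_i$. Call $i$ a \emph{cut} if
\[ |u_i(x_i)|\geq\eps_i\|u_i\|\quad\text{and}\quad|y_i(w_i)|\geq\eps_i\|w_i\|. \]

\begin{lemma}\label{lem:cut}
With probability at least $1-2^{1-M}$, fewer than $M/4$ indices fail to be cuts. If $i$ is a cut, then
\begin{equation}\label{eq:cut}
|uXw-c_iu_i(x_i)y_i(w_i)|\leq\tfrac12|c_iu_i(x_i)y_i(w_i)|
\end{equation}
and $|uXw|\geq\|u_i\|\,\|w_i\|>0$.
\end{lemma}

\begin{proof}
Given $s_1,\dots,s_{i-1}$, the first condition fails with probability at most $\kappa$. It therefore fails for at least $M/8$ indices with probability at most $2^M\kappa^{M/8}\leq2^{-M}$. The second condition is treated in the same way, reading from right to left. The two inequalities follow from (S1).
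\end{proof}

\subsection{Leading terms}
The next lemma is related to the avalanche principle of Goldstein and Schlag \cite{GS}. It is important that the $\eps_i$ need not be comparable.

\begin{lemma}\label{lem:chain}
Suppose that the $W_i$ are as in setting (B). With probability at least $1-3\cdot2^{-M}$ there is a set $I$ of at least $M/2$ indices such that the product $X'$, obtained from $X$ by replacing $s_i$ with $s_i-1$ for all $i\in I$, satisfies
\[ |uX'w-uXw|<|uXw|. \]
\end{lemma}

\begin{proof}
For $i<j$ let $G_{ij}:W_j\to W_i$ be the part of $X$ strictly between $s_i$ and $s_j$. Write $i\to j$ if $\|G_{ij}x_j\|\geq\eps_j\|G_{ij}\|$. The norm of $G_{ij}$ is the norm of one of its rows, and the rows are pure. So, given $s_1,\dots,s_{j-1}$, the relation $i\to j$ fails with probability at most $\kappa$.

Run through a fixed set of indices in increasing order. Accept the first one, and accept a later index $j$ if $i\to j$, where $i$ is the last index accepted before it. The probability of at least $M/4$ rejections is at most $2^M\kappa^{M/4}$. Outside an event of probability $4^M\kappa^{M/4}\leq2^{-M}$, there are thus fewer than $M/4$ rejections for \emph{every} set of indices. Apply this to the set of cuts. With Lemma~\ref{lem:cut} we obtain a set $I$ of at least $M/2$ cuts in which $i\to j$ for all consecutive elements $i<j$.

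Fix such a pair, and put $G=G_{ij}$, $y=y_i$ and $x=x_j$. We claim that
\begin{equation}\label{eq:link}
|yGx|\geq\max\big\{\eps_i\|Gx\|,\ \eps_j\|yG\|,\ \eps_i\eps_j\|G\|\big\}.
\end{equation}
Since $i$ and $j$ are cuts, (S1) shows that $u_is_i$ is proportional to some $y'$ with $\|y'-y\|<\eps_i$, and $s_jw_j$ to some $x'$ with $\|x'-x\|<\eps_j$. Then $w_i$ is proportional to $Gx'$ and $u_j$ to $y'G$, so the other two cut conditions read
\[ |yGx'|\geq\eps_i\|Gx'\|,\qquad|y'Gx|\geq\eps_j\|y'G\|. \]
The ultrametric inequality now gives $|yGx'|=|y'Gx'|=|y'Gx|$. Call this number $T$. From $i\to j$ we get $\|Gx'\|=\|Gx\|$, so $T\geq\eps_i\|Gx\|\geq\eps_i\eps_j\|G\|$. Hence
\[ \|yG\|\leq\max\{\|y'G\|,\eps_i\|G\|\}\leq T/\eps_j. \]
It follows that $|yG(x'-x)|<T$, so $|yGx|=T$. This proves \eqref{eq:link}.

By (S1), both $s_i$ and $s_i-1$ have the form $c_i(x_i\otimes y_i+R_i)$ with $\|R_i\|\leq\eps_i^2/2$. Expand $uXw$ and $uX'w$ at all $i\in I$. The term containing no $R_i$ is non-zero and is the same in both expansions. By \eqref{eq:link}, and by the cut conditions at the first and last element of $I$, a term containing $R_i$ exactly for $i\in I'$ is at most $\prod_{i\in I'}\eps_i^{-2}\|R_i\|\leq2^{-|I'|}$ times as large as this main term. The ultrametric inequality finishes the proof.
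\end{proof}

\subsection{Conditioning}\label{sec:conditioning}
Fix $\ell$ with $a=\mu^{*\ell}(\Ig)>0$. Write $n=b\ell+r$ with $0\leq r<\ell$, and divide the walk into $b$ \emph{blocks} of $\ell$ steps and a remainder. Let $Z$ be the number of blocks whose product lies in $\Ig$. The following lemma is in the spirit of Kesten's pattern theorem \cite{Ke}.

\begin{lemma}\label{lem:pattern}
Let $0<\theta<1$. If $(\mu,E)$ is admissible, then $\EE_n^E\,\theta^Z\leq Ce^{-cn}$. For any $E$, we have $\EE_n^E\,\theta^Z\leq Cn^{-1/2}$ for all $n$ outside a set of density zero.
\end{lemma}

\begin{proof}
We may fix $r$. Let $p_b$ be the probability that $(\varphi_{b\ell+r})_*\in E$, and let $q_b$ be the probability that in addition $Z=0$. Deleting a Torelli block does not change the action on homology. Hence
\begin{equation}\label{eq:binom}
\PP\big(Z=j,\ (\varphi_n)_*\in E\big)=\binom bj a^jq_{b-j},
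\end{equation}
and also $p_{b+1}\geq ap_b$. We may thus assume $p_b>0$ for all large $b$.

\emph{Suppose that $E$ is a subgroup.} Then $\PP((\varphi_n)_*\in E)$ is supermultiplicative in $n$. By Fekete's lemma, $p_b^{1/b}$ converges to some $\beta\geq a$. Put $\eta=(1-\theta)a/2$ and $z=1/(\beta+\eta)$. By \eqref{eq:binom},
\[ \sum_k\frac{q_kz^k}{(1-az)^{k+1}}=\sum_bp_bz^b<\infty, \]
so $q_k\leq C(\beta+\eta-a)^k$. Using \eqref{eq:binom} again,
\[ p_b\,\EE_n^E\,\theta^Z\leq C(\beta+\eta-a+\theta a)^b=C(\beta-\eta)^b, \]
as required.

\emph{Suppose that $\mu(\Ig)\geq1/2$.} Write $\mu=(\mu_0+\mu_1)/2$ with probability measures $\mu_i$ and $\mu_0(\Ig)=1$. Call a step \emph{idle} if it is drawn from $\mu_0$. The support of $\mu$ generates a group as a semigroup, so some non-empty product of elements of the support of $\mu_1$ lies in $\Ig$. Thus $\mu^{*k}(\Ig)>2^{-k}$ for some $k$. It follows that there is $\beta>1/2$ with $\PP((\varphi_n)_*\in E)\geq c\beta^n$ whenever this probability is positive. For small $\eta>0$, the event that fewer than $\eta n$ steps are idle therefore has exponentially small probability even after conditioning.

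Given that exactly $j\geq\eta n$ steps are idle, their positions are uniformly distributed and independent of $(\varphi_n)_*$. This distribution arises from independent trials with success probability $j/n$ by conditioning on an event of probability at least $1/(n+1)$. Counting the blocks which consist of idle steps, we bound the conditional expectation of $\theta^Z$ by $(n+1)(1-(1-\theta)\eta^\ell)^b$.

\emph{In general}, \eqref{eq:binom} gives
\[ p_{b+1}\geq\sum_j\binom{b+1}{j+1}a^{j+1}q_{b-j}=a(b+1)\,p_b\,\EE_n^E\frac1{Z+1}. \]
The numbers $\log(p_{b+1}/(ap_b))$ are non-negative, and their sum up to $B$ is $O(B)$. So $p_{b+1}\leq\sqrt b\,p_b$ outside a set of density zero. Since $\theta^Z\leq C/(Z+1)$, the last claim follows.
\end{proof}

We now describe how this lemma is used. Choose $\ell_0$ with $\mu^{*\ell_0}(\mathrm{id})>0$, and define $\cG$ with $k_0=p\ell_0$, where $p$ is the prime of Theorem~\ref{thm:linear} (or any prime, for the other theorems). Each element of $\cG$ is a product of elements of the support of $\mu$ whose number is divisible by $\ell_0$. Padding with the identity, we find $\ell$ such that the set $\Xi$ of Proposition~\ref{prop:schottky} lies in the support of $\mu^{*\ell}$. Put $a_0=\min_{\xi\in\Xi}\mu^{*\ell}(\xi)$.

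First condition on the actions on $H_1(S;\Z)$ of all blocks and of the remainder. This determines $(\varphi_n)_*$ and $Z$, and it leaves the blocks and the remainder independent. Let $\chi$ be a character in one of our settings which is determined by these data. In the product $\rho_\chi(\varphi_n)$, a Torelli block acts on $H_{\chi'}$, where $\chi'$ is the composition of $\chi$ with the homological action of the preceding blocks. So $\chi'$ is also determined, and it belongs to the same setting. (We use setting (C) only for walks on $\Ig$, where $\chi'=\chi$.)

The conditional law of a Torelli block dominates $a_0$ times the law of a uniform entry of the Schottky tuple for $\chi'$. We may therefore sample the block as follows. With probability $a_0$ we \emph{mark} it and draw it from the tuple, and otherwise we draw it from the normalised remaining measure.

Now condition on the marks, the unmarked blocks and the remainder. Up to fixed isomorphisms at both ends, the action of $\varphi_n$ on $W$ becomes a Schottky product, whose length $M$ is the number of marks. We refer to this procedure as \emph{passing to Schottky products}. For $0<\theta<1$,
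\begin{equation}\label{eq:marks}
\EE_n^E\,\theta^M=\EE_n^E\,(1-a_0+a_0\theta)^Z .
\end{equation}
Consequently, if an event has probability at most $Ce^{-cM}$ for each of these Schottky products, then its $\PP_n^E$-probability satisfies the bounds of Lemma~\ref{lem:pattern}.

\section{Mahler measures}\label{sec:mahler}

This section contains the two deterministic tools which let us treat infinitely many classes $\sigma$ at once.

\subsection{An obstruction at fifth roots of unity}

\begin{lemma}\label{lem:obstruction}
Let $\zeta=e^{2\pi i/5}$ and $P\in\Lambda$ with $P(\zeta)\neq0$. If $P(\zeta)/P(\zeta^2)$ is not a unit of $\Z[\zeta]$, then $m(P)>0$.
\end{lemma}

\begin{proof}
We have $m(P)\geq0$. If equality holds, then by Kronecker's theorem $P$ is $\pm t^i$ times a product of cyclotomic polynomials $\Phi_k$, and $\Phi_5$ does not occur. It suffices to show that $\Phi_k(\zeta)/\Phi_k(\zeta^2)$ is a unit for $k\neq5$.

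Write $\Phi_k=\prod_{j\mid k}(t^j-1)^{e_j}$, where $e_j$ is the M\"obius function of $k/j$. As $k\neq5$, the exponents $e_j$ with $5\mid j$ sum to zero. The product of the corresponding factors therefore takes the same non-zero rational value $\prod(j/5)^{e_j}$ at $\zeta$ and at $\zeta^2$. For the other factors, $(\zeta^{2j}-1)/(\zeta^j-1)$ is a unit.
\end{proof}

\subsection{Subgroups of the torus}
Identify $\T$ with the flat torus $\R^g/\Z^g$. For a closed subgroup $G$, let $\nu_G$ be its Haar probability measure. A Borel set has \emph{complexity} at most $D$ if it meets every closed geodesic of length $l$ in at most $Dl$ connected components.

\begin{lemma}\label{lem:groups}
For $A\geq1$ there is a family of at most $CA^{g^2}$ closed subgroups of $\T$, each with at most $CA^g$ components, with the following property. Every closed subgroup $G$ lies in a member $G'$, connected if $G$ is, such that
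\[ |\nu_G(Y)-\nu_{G'}(Y)|\leq\frac{gD}A,\qquad\left|\int\psi\,d\nu_G-\int\psi\,d\nu_{G'}\right|\leq\frac gA \]
for all $Y$ of complexity at most $D$ and all $1$-Lipschitz functions $\psi$.
\end{lemma}

\begin{proof}
Let $\widetilde G\subset\R^g$ be the preimage of $G$, with identity component $\mathfrak t$. Suppose there is a rational vector $w\in\widetilde G\setminus\mathfrak t$ of length less than $1/A$. Enlarge $G$ by the circle $O$ in the direction of $w$, and let $l$ be the length of $O$. The new Haar measure is $\nu_G*\nu_O$. The old one equals $\nu_G*\nu_{O'}$, where $O'<O$ is generated by $w$ and consists of at least $Al$ equally spaced points. The measures $\nu_O$ and $\nu_{O'}$ differ by at most $1/(Al)$ on any arc. So the measure of $Y$ changes by at most $D/A$. The integral of $\psi$ changes by at most $1/A$.

Each such step raises the dimension, so after at most $g$ steps we reach a group $G'$ for which there is no such $w$. Let $\mathfrak t'$ be the identity component of $\widetilde G'$. Rational points are dense in $\widetilde G'$, so the lattice $\widetilde G'\cap\mathfrak t'^\perp$ has no non-zero vector shorter than $1/A$. Its dual lattice is the annihilator of $G'$ in $\Z^g$. By Mahler's transference theorem, the dual has a basis of vectors of length at most $CA$. This leaves at most $CA^{g^2}$ possibilities for $G'$. The number of components of $G'$ is at most the covolume of the annihilator, which is at most $CA^g$.
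\end{proof}

We need Nazarov's form of Tur\'an's lemma \cite{Na}. It provides an absolute constant $C_0$ such that a trigonometric polynomial $Q$ with at most $k$ terms and coefficients $q_j$ satisfies $\sum|q_j|\leq(C_0/|Y|)^{k-1}\sup_Y|Q|$ for every $Y\subset S^1$ of positive measure $|Y|$.

Suppose that $P\in R$ has at most $k$ terms and does not vanish identically on a subtorus $G$ of positive dimension. Then $P|_G$ is an integral combination of distinct characters. Choose a circle in $G$ on which they remain distinct, and apply Nazarov's inequality on each of its cosets. This gives
\begin{equation}\label{eq:small}
\nu_G\{\log|P|\leq-s\}\leq C_0e^{-s/k}\qquad(s>0).
\end{equation}

Part a) of the next proposition is a uniform variant of the Boyd--Lawton limit formula \cite{La}. Write $\nu_\sigma$ for the Haar measure of the circle $\{e^{2\pi i\theta\sigma}\}\subset\T$.

\begin{proposition}\label{prop:finite}
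Fix the constant in Lemma~\ref{lem:multi}~d). For large $n$ there are a set $\mathcal F_n$ of subtori of positive dimension and a set $\mathcal Z_n$ of non-trivial torsion points, both of cardinality $n^{O(1)}$, such that the following holds for all $P\in R$ obeying the bounds of Lemma~\ref{lem:multi}~d).
\begin{enumerate}[a)]
\item For every epimorphism $\sigma$ there is $G\in\mathcal F_n$ such that $\nu_\sigma$ and $\nu_G$ differ by at most $1/n$ on $1$-Lipschitz functions and such that, if $P|_G\neq0$, then $P(t^\sigma)\neq0$ and
\[ \left|m(P(t^\sigma))-\int\log|P|\,d\nu_G\right|\leq1. \]
\item If $P$ vanishes at a non-trivial torsion point, then it vanishes at a point of $\mathcal Z_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:groups} with $A=n^{2g+2}$. Let $\mathcal F_n$ consist of the connected members of positive dimension. For $\mathcal Z_n$, pick a non-trivial torsion point in every component, other than $\{1\}$, of every member.

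The polynomial $P$ has at most $k=\lceil Cn^g\rceil$ terms. On a closed geodesic of length $l$, the function $|P|^2$ is a trigonometric polynomial of degree $O(nl)$. So the sets $\{|P|\leq y\}$ have complexity $O(n)$, and the error in Lemma~\ref{lem:groups} is $O(n^{-2g-1})$ for each of them.

a) Let $G$ be the member assigned to the circle of $\sigma$. If $P|_G\neq0$, then $\nu_G\{P=0\}=0$. Hence $\nu_\sigma\{P=0\}<1$, so $P(t^\sigma)\neq0$. Now compare the distribution functions of $\log|P|$ for the two measures, using Lemma~\ref{lem:groups} on $[-k^2,Cn]$ and \eqref{eq:small} below $-k^2$. The two integrals differ by at most
\[ (k^2+Cn)\,O(n^{-2g-1})+2C_0ke^{-k}=o(1). \]

b) Let $P(\chi)=0$ with $\chi\neq1$ of finite order, and let $Q$ be the product of the primes up to $k$. Split the sum $P(\chi)$ into minimal vanishing subsums. By Mann's theorem \cite{Ma}, the roots of unity in a minimal rational relation with at most $k$ terms have ratios of order dividing $Q$. Applying Galois automorphisms to these ratios shows that $P(\chi^j)=0$ for all $j$ prime to $Q$.

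These integers $j$ have density at least $1/k$. At most half of them are divisible by the order of $\chi$. Thus $Y=\{P=0\}\setminus\{1\}$ has measure at least $1/(2k)$ in the group $\langle\chi\rangle$. This exceeds the error in Lemma~\ref{lem:groups}, so $Y$ has positive measure in a member of the family. By analyticity, $P$ vanishes identically on a component of that member other than $\{1\}$.
\end{proof}

\section{Finishing the proof}\label{sec:finishing}

\subsection{All towers}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $\zeta=e^{2\pi i/5}$. Call $\sigma$ \emph{good} if $\Delta=\Delta_{\varphi_n,\sigma}$ satisfies $\Delta(\zeta)\neq0$ and $\Delta(\zeta)/\Delta(\zeta^2)$ is not a unit. By Lemma~\ref{lem:obstruction} and \eqref{eq:growth}, a good class has positive growth rate. By Proposition~\ref{prop:alex}~b), goodness depends only on $\sigma$ modulo $5$. Once $(\varphi_n)_*$ is known, it therefore suffices to test at most $5^g$ classes.

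Fix one of them, put $\chi=\zeta^\sigma$, and pass to Schottky products in setting (A). By Section~\ref{sec:conditioning}, both parts of the theorem follow if $\sigma$ fails to be good with probability at most $Ce^{-cM}$. After conditioning on at most two marked blocks, we may assume $M=3M'$.

The number $\Delta(\zeta)\Delta(\zeta^2)$ is a matrix coefficient of the Schottky product, by Proposition~\ref{prop:alex}~a). By Lemma~\ref{lem:cut} it vanishes with probability at most $2^{1-M}$. It remains to bound the probability $\pi$ that it is non-zero and $\Delta(\zeta)/\Delta(\zeta^2)$ is a unit.

Divide the product into three parts with $M'$ marked blocks each. Write
\[ \Delta(\zeta)=a(w),\qquad\Delta(\zeta^2)=\hat a(\hat w), \]
where the covectors $a,\hat a$ come from the first part and the vectors $w,\hat w$ from the other two. Let $a',\hat a'$ come from an independent copy of the first part, and put
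\[ A=a\otimes\hat a',\qquad B=a'\otimes\hat a. \]
By the Cauchy--Schwarz inequality, with probability at least $\pi^2$ our event occurs for both copies. In that case
\[ \omega=\frac{A(w\otimes\hat w)}{B(w\otimes\hat w)}=\frac{a(w)}{\hat a(\hat w)}\cdot\frac{\hat a'(\hat w)}{a'(w)} \]
is defined and is a unit. We bound the probability of this in three steps.

First, given $a$, choose $x\neq0$ in its kernel and any $\hat x\neq0$. If $a'$ is proportional to $a$, then $(a'\otimes\hat a')(x\otimes\hat x)=0$. By Lemma~\ref{lem:cut} this has probability at most $2^{1-M'}$. Otherwise $A$ and $B$ are linearly independent. From now on we fix such $A$ and $B$.

Second, apply Lemma~\ref{lem:cut} to the last two parts, once with the covector $A$ and once with $B$. Outside an event of probability $2^{2-2M'}$, fewer than $M'$ indices fail to be a cut for both. So there is a common cut $i$ in the middle part. The factors $c_i$ and $y_i(w_i)$ in \eqref{eq:cut} are the same for $A$ and $B$. Hence $|\omega|$ is within a factor $3$ of $|A_i(x_i)/B_i(x_i)|$, a number determined by the middle part. The units of $\Z[\zeta]$ are the numbers $\pm\zeta^j\big(\frac{1+\sqrt5}2\big)^k$, so at most $50$ of them satisfy this constraint. Letting $i$ vary, we obtain a list of at most $50M'$ candidates for $\omega$ which does not depend on the last part.

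Third, fix the middle part. For each candidate $\omega_0$, the covector $A-\omega_0B$ is non-zero, and so is its composition with the middle part. Lemma~\ref{lem:cut} for the last part shows that $(A-\omega_0B)(w\otimes\hat w)=0$ with probability at most $2^{1-M'}$.

Altogether $\pi^2\leq(6+100M')\,2^{-M'}$, which proves the theorem.
\end{proof}

\subsection{The leading coefficient}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Pass to Schottky products in setting (B) for $\chi=t^\sigma$. By Proposition~\ref{prop:alex}~a), $\Delta_{\varphi_n,\sigma}=uXw$, where $u$, $w$ and all factors of $X$ are defined over $\Lambda$ with respect to the lattices $\wedge^dF_{\sigma'}$.

Since $p\mid k_0$, formula \eqref{eq:twist} shows that every element of $\cG$ acts on every $F_{\sigma'}$ as the identity modulo $p$. The same then holds on $\wedge^dF_{\sigma'}$. In the notation of Lemma~\ref{lem:chain}, it follows that $uX'w\in p^{|I|}\Lambda$. The inequality of that lemma says that $uXw$ is non-zero and has the same term of highest degree as $uX'w$.

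So, with probability at least $1-3\cdot2^{-M}$, the leading coefficient is divisible by $p^{\lceil M/2\rceil}$. By \eqref{eq:marks} and Lemma~\ref{lem:pattern}, $\EE_n^E\,2^{-M}$ is exponentially small. By Markov's inequality, so is $\PP_n^E(M<2cn)$ for small $c$. Finally, Jensen's formula shows that the Mahler measure is at least the logarithm of the absolute value of the leading coefficient.
\end{proof}

\subsection{Lyapunov exponents}
From now on $\mu$ is as in Theorem~\ref{thm:sharp}. For $\chi\in\T\setminus\{1\}$ put
\[ X_n=\wedge^d\rho_\chi(\varphi_n),\qquad L_n(\chi)=\EE\log\|X_n\|,\qquad\lambda(\chi)=\lim_{n\to\infty}L_n(\chi)/n. \]
The limit exists by subadditivity. It is bounded, because $\|X_n^{\pm1}\|\leq e^{C_1n}$ with $C_1$ independent of $\chi$. Write $P_n=P_{\varphi_n}$.

Results like the following are known for irreducible representations \cite{LP,DK}. We give a proof because the exterior power can be reducible at characters of order two.

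\begin{proposition}\label{prop:ldt}
The function $\lambda$ is continuous and positive. For every compact set $\Omega\subset\T\setminus\{1\}$ and every $\eta>0$ there are $c,C>0$ with
\[ \PP\left(\left|\tfrac1n\log|P_n(\chi)|-\lambda(\chi)\right|>\eta\right)\leq Ce^{-cn}\qquad\text{for all }\chi\in\Omega. \]
\end{proposition}

\begin{proof}
All estimates are uniform in $\chi\in\Omega$ and in pure unit elements $u,w$. Pass to Schottky products in setting (C) for the walk of length $k$. If there is a cut, Lemma~\ref{lem:cut} gives $|uX_kw|\geq\|u_i\|\|w_i\|\geq e^{-C_1k}$. Thus
\begin{equation}\label{eq:regular}
\PP\big(|uX_kw|<e^{-C_1k}\big)\leq Ce^{-ck}.
\end{equation}

For $k\leq n$ write $X_n=X'X''$, where $X''$ comprises the last $k$ steps. By the singular value decomposition there is a pure unit covector $u$ with $\|uX'\|=\|X'\|$. Applying \eqref{eq:regular} to $X''$ gives
\[ \PP\big(\|X_nw\|<e^{-2C_1k}\|X_n\|\big)\leq Ce^{-ck}. \]
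For $k\geq n$ this event is empty. Summing over $k$, we find $C_2$ such that
\begin{equation}\label{eq:mean}
L_n-C_2\leq\EE\log\|X_nw\|\leq L_n.
\end{equation}
It follows that $L_{n+n'}\geq L_n+L_{n'}-2C_2$. Together with subadditivity this gives $n\lambda\leq L_n\leq n\lambda+2C_2$. So $\lambda$ is a locally uniform limit of continuous functions.

Let $e,f$ be as in Lemma~\ref{lem:multi}~c). Apply the steps to $e$ from right to left, in groups of a fixed length $l$. Each group changes the logarithm of the norm by at most $C_1l$. By \eqref{eq:mean}, the conditional mean of this change is within $2C_2$ of $l\lambda$. Given $\eta'>0$, choose $l>4C_2/\eta'$. Azuma's inequality then shows that $|\log\|X_ne\|-n\lambda|\leq\eta'n$ outside an event of exponentially small probability.

Next apply \eqref{eq:regular} to the first $k=\lfloor\eta'n\rfloor$ steps, given the others. Outside another such event,
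\[ e^{-2C_1k}\|X_ne\|\leq|fX_ne|\leq\|X_ne\|. \]
For small $\eta'$, the stated estimate now follows from Lemma~\ref{lem:multi}~c).

For positivity we use Furstenberg's criterion \cite{Fu}: if finitely many matrices with determinants of modulus one preserve no probability measure on projective space, then their random products have positive top exponent. By Poincar\'e recurrence, a probability measure invariant under $1+\gamma\otimes\gamma^*$ with $\gamma\neq0$ is carried by $\ker\gamma^*$. These kernels have trivial intersection by Lemma~\ref{lem:basis}, so the criterion applies to $\rho_\chi$. The $2d$ exponents of $\rho_\chi$ sum to zero, and $\lambda(\chi)$ is the sum of the $d$ largest. It is therefore positive.
\end{proof}

\subsection{The growth rates}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
a) Fix $0<\delta\leq1/8$, and let $U\subset\T$ be the open ball of radius $\delta$ about $1$. Let $G$ be a subtorus of positive dimension, and choose a unit vector $\xi$ tangent to it. For $\chi\in G$, the segment $I_\chi=\{\chi e^{2\pi is\xi}:0\leq s\leq1/2\}$ is isometrically embedded, so it meets $U$ in a set of length at most $2\delta$. The measure $\nu_G$ is the average of the normalised length measures on these segments. In particular
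\begin{equation}\label{eq:ball}
\nu_G(U)\leq4\delta.
\end{equation}
Taking $\delta=1/8$ and using Proposition~\ref{prop:ldt}, we see that the integrals $\int\lambda\,d\nu_\sigma$ are bounded away from zero.

Put $\Psi=\frac1n\log|P_n|$ and $Y=\{\chi\notin U:|\Psi(\chi)-\lambda(\chi)|>\delta\}$. By Proposition~\ref{prop:ldt} and Fubini's theorem, $\EE\,\nu_G(Y)$ is exponentially small, uniformly in $G$. The family $\mathcal F_n$ has polynomial size. By Markov's inequality, with probability at least $1-Ce^{-cn}$ we therefore have
\[ \nu_G(Y)\leq e^{-cn}\qquad\text{for all }G\in\mathcal F_n. \]
Assume this, let $n$ be large, and let $G\in\mathcal F_n$. Then $P_n|_G\neq0$, and \eqref{eq:small} gives $\|\Psi\|_{L^2(\nu_G)}\leq Cn^g$. By the Cauchy--Schwarz inequality, $\int_Y|\Psi|\,d\nu_G=o(1)$.

To bound $\int_U|\Psi|\,d\nu_G$ we average over the segments. If $I_\chi\subset U\cup Y$, then at least half of $I_\chi$ lies in $Y$. These $\chi$ have measure at most $2\nu_G(Y)$, so by Cauchy--Schwarz again their segments contribute $o(1)$.

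For any other $\chi$, the function $z\mapsto\Psi(\chi e^{2\pi iz\xi})$ is subharmonic on the disc $|z|<4$. It is bounded above there by a constant, by Lemma~\ref{lem:multi}~d), and it is at least $-1$ at some point of $[0,1/2]$. By the Riesz representation and Harnack's inequality, on $|z|\leq1$ it is the sum of a bounded function and the logarithmic potential of a measure of bounded mass on $|z|\leq2$. Its $L^2$-norm on $[0,1/2]$ is thus bounded independently of $n$, $G$, $\chi$ and $\delta$. So each such segment contributes $O(\sqrt\delta)$.

Since $\lambda$ is bounded, these estimates and \eqref{eq:ball} give
\[ \int|\Psi-\lambda|\,d\nu_G\leq C_3\sqrt\delta+o(1)\qquad\text{for all }G\in\mathcal F_n, \]
with $C_3$ independent of $\delta$.

Now let $\sigma$ be any epimorphism, and take $G$ from Proposition~\ref{prop:finite}~a). By Lemma~\ref{lem:multi}~a) and \eqref{eq:growth}, the rate $h(N_{\varphi_n},\sigma)$ exists and equals $m(P_n(t^\sigma))$. It is therefore within $1$ of $n\int\Psi\,d\nu_G$. There is a Lipschitz function, bounded by $\sup\lambda$, which is within $\delta$ of $\lambda$ outside $U$. With \eqref{eq:ball} this shows that $\int\lambda\,d\nu_G$ and $\int\lambda\,d\nu_\sigma$ differ by $O(\delta)+o(1)$. All errors are uniform in $\sigma$, so a) follows by choosing $\delta$ small in terms of $\eta$.

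\smallskip
b) Let $\chi\neq1$ be a torsion point, and choose a coordinate $t_i\neq1$. Then $t_i-1$ is a non-zero algebraic integer, so it has a conjugate of modulus at least one. Hence a Galois conjugate of $\chi$ lies in the compact set $\{\max_i|t_i-1|\geq1\}$. The condition $P_n(\chi)=0$ is Galois invariant. By Proposition~\ref{prop:ldt} it has probability at most $Ce^{-cn}$, uniformly in $\chi$.

A union bound over $\mathcal Z_n$ and Proposition~\ref{prop:finite}~b) show that, with probability at least $1-Ce^{-cn}$, the polynomial $P_n$ vanishes at no non-trivial torsion point. The complex first homology of a finite Abelian cover is the direct sum of the spaces $H_1(N_{\varphi_n};\C_\chi)$ over the characters $\chi$ of the deck group. By Lemma~\ref{lem:multi}~b) only the trivial character contributes, so the first Betti number is $g$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AMS} H. Abels, G. Margulis, G. Soifer, \emph{Semigroups containing proximal linear maps}, Israel J. Math. 91 (1995).
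\bibitem{BBG} H. Baik, D. Bauer, I. Gekhtman, U. Hamenst\"adt, S. Hensel, T. Kastenholz, B. Petri, D. Valenzuela, \emph{Exponential torsion growth for random $3$-manifolds}, Int. Math. Res. Not. (2018); arXiv:1607.00631.
\bibitem{BB} O. Becker, E. Breuillard, \emph{Uniform spectral gaps, non-abelian Littlewood--Offord and anti-concentration for random walks}, arXiv:2512.15364.
\bibitem{BV} N. Bergeron, A. Venkatesh, \emph{The asymptotic growth of torsion homology for arithmetic groups}, J. Inst. Math. Jussieu 12 (2013).
\bibitem{Ch} Q. Cheng, \emph{Small sums of roots of unity: polylogarithmic exceptional sets and conditional separation}, arXiv:2610.27231.
\bibitem{CP} T. Church, A. Pixton, \emph{Separating twists and the Magnus representation of the Torelli group}, arXiv:0804.3633.
\bibitem{DK} P. Duarte, S. Klein, \emph{Lyapunov exponents of linear cocycles}, Atlantis Press, 2016.
\bibitem{DTd} N. Dunfield, D. Thurston, \emph{A random tunnel number one $3$-manifold does not fiber over the circle}, Geom. Topol. 10 (2006).
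\bibitem{DT} N. Dunfield, W. Thurston, \emph{Finite covers of random $3$-manifolds}, Invent. Math. 166 (2006).
\bibitem{DTi} N. Dunfield, G. Tiozzo, \emph{Roots of Alexander polynomials of random positive $3$-braids}, arXiv:2402.06771.
\bibitem{Fu} H. Furstenberg, \emph{Noncommuting random products}, Trans. Amer. Math. Soc. 108 (1963).
\bibitem{Gh} S. Ghazouani, \emph{Mapping class group dynamics and the holonomy of branched affine structures}, arXiv:1607.07185.
\bibitem{GS} M. Goldstein, W. Schlag, \emph{H\"older continuity of the integrated density of states for quasi-periodic Schr\"odinger equations and averages of shifts of subharmonic functions}, Ann. of Math. 154 (2001).
\bibitem{Go} S. Gou\"ezel, \emph{Exponential bounds for random walks on hyperbolic spaces without moment conditions}, arXiv:2102.01408.
\bibitem{Ke} H. Kesten, \emph{On the number of self-avoiding walks}, J. Math. Phys. 4 (1963).
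\bibitem{La} W. Lawton, \emph{A problem of Boyd concerning geometric means of polynomials}, J. Number Theory 16 (1983).
\bibitem{LP} \'E. Le Page, \emph{R\'egularit\'e du plus grand exposant caract\'eristique des produits de matrices al\'eatoires ind\'ependantes et applications}, Ann. Inst. H. Poincar\'e Probab. Statist. 25 (1989).
\bibitem{Lo} E. Looijenga, \emph{Prym representations of mapping class groups}, Geom. Dedicata 64 (1997).
\bibitem{Ma} H. Mann, \emph{On linear relations between roots of unity}, Mathematika 12 (1965).
\bibitem{Na} F. Nazarov, \emph{Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type}, St. Petersburg Math. J. 5 (1994).
\bibitem{Pe} A. P\'eneau, \emph{Limit theorems for a strongly irreducible product of independent random matrices under optimal moment assumptions}, arXiv:2402.05751.
\bibitem{Ra} J. Raimbault, \emph{Exponential growth of torsion in abelian coverings}, Algebr. Geom. Topol. 12 (2012).
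\bibitem{SW} D. Silver, S. Williams, \emph{Mahler measure, links and homology growth}, Topology 41 (2002).
\end{thebibliography}

\end{document}
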